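\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\kvar}[1]{K_0(\mathrm{Var}_{#1})}
\newcommand{\klog}[1]{K_0(\mathrm{LogSch}_{#1})}
\newcommand{\lkah}[1]{\Omega^{\mathrm{log}}_{#1}}
\DeclareMathOperator{\Spec}{Spec}

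\title{An elementary proof of the presentation of the log Grothendieck ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gross, Herr, Holmes, Spelier and Vogel proved that the log Grothendieck ring over a field $k$ is $\kvar{k}[P]/(P^2+P[\Gm])$. We deduce this from one computation, the blowup of a log point at an ideal with two generators.

The argument uses no resolution of singularities, no fans and no Euler characteristics.
\end{abstract}

\maketitle

\section{Introduction}

This note
\begin{itemize}
\item Reproves the presentation of the log Grothendieck ring found in \cite{GHHSV}, for \'etale log structures over any field.
\item Computes the class of a log scheme without monodromy from the ranks of its log structure.
\item Recovers the log $\chi_y$-genus as a consequence.
\end{itemize}

\subsubsection*{Overview}

Blow up a log point of rank $r$ at an ideal $(a,b)$. Either nothing happens, or the point is replaced by a projective line, on which the rank is $r$ at the two poles and $r-1$ elsewhere. If points of rank $r$ are counted with weight $P^r$, the count is unchanged exactly when
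\begin{equation}\label{eqn:basic}
P^r=2P^r+[\Gm]P^{r-1}\qquad (r\geq 2).
\end{equation}
These equations are all multiples of $P^2+P[\Gm]=0$. We show that this one computation gives both the generator and the relation of the log Grothendieck ring. Section~\ref{sec:presentation} contains the proof, and Section~\ref{sec:hodge} the application to log differentials.

\subsection{The presentation}

Let $\mathrm{LogSch}_k$ consist of the fine and saturated (f.s.) log schemes that are separated and of finite type over a field $k$.

\begin{definition}[{\cite[Definition 1.1]{GHHSV}}]
The ring $\klog{k}$ has an additive generator $[X]$ for each isomorphism class in $\mathrm{LogSch}_k$. Its relations are $[X]=[Z]+[X\setminus Z]$ for strict closed subschemes $Z\subseteq X$, and $[\widetilde X]=[X]$ for log blowups $\widetilde X\to X$. Multiplication is the product over $k$.
\end{definition}

Trivial log structures make it a $\kvar{k}$-algebra. The letter $P$ denotes both the log point $(\Spec k,k^*\oplus\NN)$ and its class.

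\begin{theorem}[Theorem~\ref{thm:main}; {\cite[Theorem 2.1]{GHHSV}}]
For every field $k$,
\[
\klog{k}\simeq\frac{\kvar{k}[P]}{(P^2+P[\Gm])}.
\]
\end{theorem}

The only earlier proof we know is the original one. It resolves a log scheme globally, using Nizio\l's theorem \cite[Theorem 5.4]{Niziol} to obtain Zariski charts and toric resolution \cite{KKMS} to make the monoids free. It then reduces the relations to blowups of smooth toric varieties, and evaluates these by the Euler characteristic of a fan. We replace all of these steps by three direct arguments.
\begin{itemize}
\item Every log point of rank $r$ has class $P^r$, by an induction that changes the signs of generators of its cone (Proposition~\ref{prop:points}).
\item Blowing up each pair from a finite set of sections puts the set in a total order. For the irreducible elements of the monoid, this removes monodromy (Lemma~\ref{lem:untwist}).
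\item For the generators of an ideal, the same operation reduces an arbitrary blowup relation to \eqref{eqn:basic} (Proposition~\ref{prop:invariance}).
\end{itemize}
Beyond the foundations recalled below, the only input is Hilbert's Theorem 90.

Several ideas are borrowed. The relation and the weighting by $P^r$ come from \cite{GHHSV}, where the weighting is used for free monoids. Related sums over log strata occur in \cite{BN} and \cite[Appendix A]{NS}. Refining a log blowup by hyperplane subdivisions is a standard device; see Molcho--Wise \cite[\S4]{MW}, who also compute charts like those of Lemma~\ref{lem:cut} in \cite[\S2]{MW}. Lemma~\ref{lem:untwist} is a variant of barycentric subdivision. The induction on determinants in Proposition~\ref{prop:points} is the one behind toric resolution and the signed decompositions of Ash--Rudolph \cite{AR} and Barvinok \cite{Barvinok}. Changing signs modulo cones that contain a line goes back to Lawrence and Varchenko; see \cite{Breuer} for an exposition. Our contribution is to derive the presentation from these elementary operations alone.

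\subsection{Conventions}

Log structures are f.s.\ and live on the \'etale site. We write $X^\circ$ for the underlying scheme of $X$, and use additive notation in $\Mbar_X=M_X/\OO_X^*$. Fiber products are f.s. A \emph{stratification} is a finite partition into strict locally closed subschemes. Classes are additive over stratifications, and do not see nilpotents.

A sharp f.s.\ monoid $Q$ is the set of points of the lattice $Q^\gp$ in a full-dimensional rational polyhedral cone containing no line, and every such cone gives a sharp f.s.\ monoid. Its \emph{rank} is that of $Q^\gp$. It is generated by its finitely many irreducible elements, and is partially ordered by $a\leq b$ if $b-a\in Q$. Put $P_Q=(\Spec k,k^*\oplus Q)$, so that $P_{\NN^r}=P^r$. For any f.s.\ monoid $Q$, let $A_Q$ be $\Spec k[Q]$ with its usual log structure.

Log blowups are taken at ideals $I\subseteq\Mbar_X$ that are \'etale locally generated by a nonempty finite set of sections. We use their definition and their construction \cite[III.2.6]{Ogus}:
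\begin{enumerate}
\item[(B1)] The blowup $\widetilde X\to X$ is universal among f.s.\ log schemes over $X$ on which $I$ generates a principal ideal in every stalk. In particular it commutes with base change.
\item[(B2)] Suppose $X\to A_Q$ is a chart and $q_1,\dots,q_n\in Q$ generate $I$. Let $Q_i\subseteq Q^\gp$ be the saturation of the monoid generated by $Q$ and all $q_j-q_i$. Then $\widetilde X$ has an open cover by the $X\times_{A_Q}A_{Q_i}$, and the $i$th open set meets the $j$th where $q_j-q_i$ is a unit.
\end{enumerate}
As $Q_i^\gp=Q^\gp$, every geometric point $\bar y$ of $\widetilde X$, with image $\bar x$ in $X$, gives a surjection
\begin{equation}\label{eqn:onto}
\Mbar^\gp_{X,\bar x}\twoheadrightarrow\Mbar^\gp_{\widetilde X,\bar y}.
\end{equation}

\section{Proof of the presentation}\label{sec:presentation}

Put $R=\kvar{k}[P]/(P^2+P[\Gm])$.

\begin{theorem}\label{thm:main}
The rule $[V]P^r\mapsto[V\times P^r]$ defines a ring isomorphism $\Psi:R\to\klog{k}$.
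\end{theorem}

We start with the computation from the introduction.

\begin{lemma}\label{lem:cut}
Let $Q$ be a sharp f.s.\ monoid of rank $r$ with cone $C$, and let $B$ be the log blowup of $P_Q$ at $(a,b)$, where $a,b\in Q$. If $a\leq b$ or $b\leq a$, then $B=P_Q$. Otherwise $r\geq2$, and $B$ is stratified by
\[
P_{Q_+},\qquad P_{Q_-},\qquad \Gm\times P_{Q_0},
\]
where the monoids $Q_\pm=Q^\gp\cap(C\pm\QQ_{\geq0}(a-b))$ are sharp of rank $r$ and $Q_0$ is sharp of rank $r-1$.
\end{lemma}

\begin{proof}
In the first case the ideal is principal. In the second, let $m$ be the primitive lattice vector on the ray through $a-b$. Then $C\cap\QQ m=0$, so $r\geq2$. By (B2), $B$ is covered by the spectra of $k[Q_\pm]/(Q\setminus0)$, where we divide by the monomials of $Q\setminus 0$.

For $c,c'\in C$, a sum $(c+tm)+(c'+t'm)$ lies in $\QQ m$ only if $c=c'=0$. Hence $\NN m$ is a face of $Q_+$, and $Q_+$ is sharp. The ideal $Q_+\setminus\NN m$ contains $Q\setminus0$, and each of its elements has a multiple in $(Q\setminus0)+\NN m$. The first open set therefore has reduction $\Spec k[\NN m]=\Aff^1$, with origin $P_{Q_+}$. The same holds for $Q_-$ and $-m$.

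The overlap of the two lines is $\Spec k[\ZZ m]$. It has the chart $Q_++\ZZ m\simeq\ZZ m\oplus Q_0$, where $Q_0$ is the image of $Q_+$ in the lattice $Q^\gp/\ZZ m$. The nonzero elements of $Q_0$ map to the zero function, so the overlap is $\Gm\times P_{Q_0}$.
\end{proof}

\begin{example}[{compare \cite[Example 2.2]{GHHSV}}]\label{ex:relation}
Let $a,b$ be the basis of $Q=\NN^2$. Then $Q_\pm\simeq\NN^2$ and $Q_0\simeq\NN$, so $P^2=2P^2+[\Gm]P$ in $\klog{k}$. Thus $\Psi$ is a well-defined ring homomorphism, and \eqref{eqn:basic} holds in both rings.
\end{example}

The lemma also determines the class of every log point.

\begin{proposition}\label{prop:points}
If $Q$ is a sharp f.s.\ monoid of rank $r$, then $[P_Q]=P^r$ in $\klog{k}$.
\end{proposition}

\begin{proof}
We induct on $r$. For $r\leq1$ we have $Q\simeq\NN^r$, so let $r\geq2$. Given a finite list $S$ of nonzero vectors of $\ZZ^r$ that spans $\QQ^r$, let $Q_S$ be the monoid of lattice points in the cone it generates. Put
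\[
\delta(S)=\begin{cases}[P_{Q_S}]-P^r&\text{if $Q_S$ is sharp},\\0&\text{otherwise.}\end{cases}
\]
We must show that $\delta$ vanishes. For every nonzero $m\in\ZZ^r$,
\begin{equation}\label{eqn:flip}
\delta(S)=\delta(S,m)+\delta(S,-m).
\end{equation}
Indeed, if $Q_S$ is not sharp, all terms are zero. If $Q_S$ contains $m$ or $-m$, one monoid on the right is $Q_S$ and the other is not sharp. Otherwise write $m=a-b$ with $a,b\in Q_S$ and apply Lemma~\ref{lem:cut}. By induction the third stratum has class $[\Gm]P^{r-1}=-P^r$, which gives \eqref{eqn:flip}.

Now induct on the length of $S$ and, for length $r$, on $|\det S|$. If $S$ is a basis of $\ZZ^r$, then $Q_S\simeq\NN^r$ and $\delta(S)=0$. Otherwise choose a list
\[
S'=(m_1,\dots,m_n,m),\qquad m=\sum c_im_i,\quad c_i\in\QQ,
\]
with the same cone as $S$, as follows.
\begin{itemize}
\item If $S$ has length greater than $r$, reorder it so that the last entry depends linearly on the others.
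\item If $S$ has length $r$, append a nonzero lattice vector $m$ with all $0\leq c_i<1$. One exists because $|\det S|>1$.
\end{itemize}
If $c_i>0$, deleting $m_i$ from $S'$ leaves a spanning list smaller than $S$: it is shorter in the first case, and has absolute determinant $c_i|\det S|$ in the second. So $\delta$ vanishes on that list, however the signs of its entries are changed. By \eqref{eqn:flip}, we can replace $m_i$ by $-m_i$ in $S'$ for each such $i$ in turn, changing only the sign of $\delta$. The cone of the final list contains both $m$ and $-m$. Hence $\delta(S)=\delta(S')=0$.
\end{proof}

To pass from log points to log schemes, we have to deal with monodromy.

\begin{definition}
A log scheme $X$ is \emph{untwisted} if, for every $x\in X$, the absolute Galois group of the residue field of $x$ acts trivially on $\Mbar_{X,\bar x}$. A \emph{piecewise blowup} of $X$ is a map $X'=\coprod\widetilde X_i\to X$, where the $X_i$ stratify $X$ and each $\widetilde X_i\to X_i$ is a log blowup.
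\end{definition}

Piecewise blowups are stable under base change and satisfy $[X']=[X]$. If $X$ is untwisted then so is $X'$, because \eqref{eqn:onto} is Galois equivariant.

\begin{lemma}\label{lem:strata}
Every $X\in\mathrm{LogSch}_k$ has a stratification such that $\Mbar_X$ is \'etale locally constant on each stratum. The strata can be taken connected and, if $X$ is untwisted, of the form $V\times P_Q$ with $V\in\mathrm{Var}_k$.
\end{lemma}

\begin{proof}
By noetherian induction, it is enough to find one nonempty open stratum when $X^\circ$ is integral. Let $\bar\eta=\Spec K$, where $K$ is a separable closure of the function field, and let $Q=\Mbar_{X,\bar\eta}$. Since $Q^\gp$ is free, the sequence
\[
1\to K^*\to M^\gp_{X,\bar\eta}\to Q^\gp\to0
\]
has a section $s$. Any section extends to a chart $Q\to M_U$ on an integral \'etale neighborhood $U$ of $\bar\eta$ \cite[Lemma 2.10]{Kato}. Nonzero elements of $Q$ map to nonunits of the field $K=\OO_{X,\bar\eta}$, hence to zero in $\OO_U$. So $U=U^\circ\times P_Q$, and its image in $X$ is the stratum we want.

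If $X$ is untwisted, Hilbert's Theorem 90 lifts a basis of $Q^\gp$ to Galois invariant elements. The resulting $s$ is defined on a Zariski open subset of $X$. Being a chart is an \'etale local condition, so we can then take $U$ open in $X$.
\end{proof}

\begin{lemma}\label{lem:untwist}
Every $X\in\mathrm{LogSch}_k$ has an untwisted piecewise blowup.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:strata}, assume $\Mbar_X$ is locally constant with stalk $Q$. Let $H$ be the set of irreducible elements of $Q$. The product of the ideals $(a,b)$ over all $a,b\in H$ is invariant under automorphisms of $Q$, so it defines an ideal of $\Mbar_X$. Let $\widetilde X$ be its log blowup, and let $y\in\widetilde X$.

By cancellation, the factors of a principal product of ideals are principal. So each $(a,b)$ is principal in $\Mbar_{\widetilde X,\bar y}$, and the image of $H$ there is a finite totally ordered set. The Galois group at $y$ preserves this set and its order, and therefore fixes it pointwise. By \eqref{eqn:onto}, the set generates $\Mbar^\gp_{\widetilde X,\bar y}$.
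\end{proof}

For untwisted $X$, let $X_r\subseteq X^\circ$ be the locus where $\Mbar_X$ has rank $r$. It is constructible by Lemma~\ref{lem:strata}, so we can put
\[
\phi(X)=\sum_r[X_r]P^r\quad\in R.
\]
This is additive over stratifications.

\begin{proposition}\label{prop:invariance}
If $X$ is untwisted and $X'\to X$ is a piecewise blowup, then $\phi(X')=\phi(X)$.
\end{proposition}

\begin{proof}
First let $X'$ be the log blowup at an ideal generated by two global sections of $\Mbar_X$. By Lemma~\ref{lem:strata} and additivity, assume $X=V\times P_Q$ with $V$ connected. The two sections are then elements of $Q$, and $X'=V\times B$ with $B$ as in Lemma~\ref{lem:cut}. The claim follows from \eqref{eqn:basic}.

In general we may again assume that $X=V\times P_Q$ with $V$ connected, and that $X'$ is the log blowup at one ideal $I$. As a locally constant subsheaf of the constant sheaf $Q$, the ideal $I$ is generated by some $q_1,\dots,q_n\in Q$. Let $Y\to X$ be obtained by blowing up all the ideals $(q_i,q_j)$ in succession. Doing the same to $X'$ gives $Y'=Y\times_XX'$. The first case shows that $\phi(Y)=\phi(X)$ and $\phi(Y')=\phi(X')$. In each stalk of $\Mbar_Y$ the $q_i$ are totally ordered, so the least of them generates $I$. Hence $Y'=Y$ by (B1).
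\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:untwist} and~\ref{lem:strata}, every $[X]$ is a sum of classes $[V\times P_Q]$. Proposition~\ref{prop:points} puts these in the image of $\Psi$, so $\Psi$ is surjective.

For injectivity, set $\Phi(X)=\phi(X')$ for an untwisted piecewise blowup $X'\to X$. If $X''$ is another, then $X'\times_XX''$ is a piecewise blowup of both, so $\phi(X')=\phi(X'')$ by Proposition~\ref{prop:invariance}. We check the two relations.

Let $Z\subseteq X$ be strict and closed with complement $U$, and let $Z',U'$ be untwisted piecewise blowups of $Z,U$. Then $Z'\sqcup U'$ is one of $X$, so $\Phi(X)=\Phi(Z)+\Phi(U)$. If $\widetilde X\to X$ is a log blowup, then $\widetilde X\times_XX'$ is a piecewise blowup of both $\widetilde X$ and $X'$, so $\Phi(\widetilde X)=\Phi(X)$.

Thus $\Phi$ defines an additive map $\klog{k}\to R$. It sends $[V\times P^r]$ to $[V]P^r$, so $\Phi\circ\Psi$ is the identity.
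\end{proof}

In particular $\Phi=\Psi^{-1}$, and
\begin{equation}\label{eqn:formula}
[X]=\sum_r[X_r]P^r\qquad\text{for untwisted }X,
\end{equation}
whether or not the monoids of $X$ are free.

\begin{example}
Let $X$ be the toric variety of a fan $\Sigma$, of dimension $n\geq1$ and possibly singular. Summing \eqref{eqn:formula} over the orbits recovers \cite[Proposition 2.11]{GHHSV}:
\[
[X]=\sum_{\sigma\in\Sigma}[\Gm]^{n-\dim\sigma}P^{\dim\sigma}
=[\Gm]^n+\Bigl(1-\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}\Bigr)P[\Gm]^{n-1}.
\]
\end{example}

\begin{example}
Formula \eqref{eqn:formula} can fail when there is monodromy. Let $k=\FF_q$, and let $X$ be the origin of the plane, with the log structure induced by two conjugate lines through it. The blowup at the maximal ideal is an untwisted $\PP^1$, of rank two at a point $z=\Spec\FF_{q^2}$ and of rank one elsewhere. So
\[
[X]-P^2=([\PP^1]-[z])P+[z]P^2-P^2=(2-[z])([\Gm]+1)P,
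\]
where $\PP^1$ and $z$ now carry trivial log structures. This is nonzero, because $1,P$ is a basis of $R$ over $\kvar{k}$ and the coefficient of $P$ has point count $2q$.
\end{example}

\section{The log $\chi_y$-genus}\label{sec:hodge}

For completeness we deduce the main application of the presentation. Nothing above depends on this section. The argument follows the outline of \cite[\S3]{GHHSV}, with the weight filtration in place of an induction on the boundary. Take $k=\CC$, and for $X^\circ$ smooth and projective put
\[
E(X)=\sum_p\chi(\wedge^p\lkah{X})u^p\quad\in\ZZ[u].
\]

\begin{theorem}[{\cite[Theorem 1.3]{GHHSV}}]
There is a ring homomorphism $t:\klog{\CC}\to\ZZ[u]$ with the following property. Suppose that $X^\circ$ is smooth and projective, and that $X$ is log smooth or equal to $X^\circ\times P^r$. Then $t([X])=E(X)$. Moreover $E(\widetilde X)=E(X)$ for every log blowup $\pi:\widetilde X\to X$ with $\widetilde X^\circ$ smooth and projective.
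\end{theorem}

\begin{proof}
The Hodge--Deligne polynomial specializes to a ring homomorphism $t:\kvar{\CC}\to\ZZ[u]$ that equals $E$ on smooth projective varieties. Since $t([\Gm])=-1-u$, Theorem~\ref{thm:main} extends it by $t(P)=1+u$. We may assume $X$ is connected.

The map $\pi$ is log \'etale, so $\lkah{\widetilde X}$ is the pullback of the vector bundle $\lkah{X}$. By the projection formula, the last claim follows once $R\pi_*\OO_{\widetilde X}=\OO_X$. For log smooth $X$ this holds because $\pi$ is a birational morphism of smooth projective varieties. For $X=X^\circ\times P^r$ we have $\widetilde X=X^\circ\times B$, where $B$ is the central fiber of a toric blowup of $\Aff^r$. This fiber is connected by Zariski's main theorem and smooth by hypothesis. It is therefore a single orbit closure, hence a projective toric variety, and $R\Gamma(B,\OO_B)=\CC$.

If $X=X^\circ\times P^r$, then $\lkah{X}=\Omega_{X^\circ}\oplus\OO^r$, so $E(X)=(1+u)^rE(X^\circ)=t([X])$.

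If $X$ is log smooth, its log structure comes from a normal crossings divisor. Blowing up strata changes neither side, so assume that the divisor has smooth components $D_i$. Put $D_J=\bigcap_{i\in J}D_i$, with $D_\varnothing=X^\circ$. The weight filtration on $\wedge^p\lkah{X}$ has associated graded sheaf $\bigoplus_J\Omega_{D_J}^{p-|J|}$ \cite[3.1.5]{Deligne}. A point of $X_r$ lies on exactly $r$ components, so \eqref{eqn:formula} gives
\[
E(X)=\sum_Ju^{|J|}t([D_J])=\sum_r(1+u)^rt([X_r])=t([X]).\qedhere
\]
\end{proof}

\end{document}
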